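\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Sig}{\Sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\dbar}{\ov{\partial}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}
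\title[Super-rigidity in symplectic orbifolds]
{On super-rigidity and finiteness of $J$-holomorphic curves in symplectic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a closed symplectic Calabi-Yau orbifold of real dimension six, with a
generic compatible almost complex structure, every simple $J$-holomorphic curve is
super-rigid. This includes the curves which make up the singular set. When the singular
set consists of curves of transverse type $A_1$ or $A_2$, the simple curves of any given
homology class and topological type are finite in number. In a general symplectic
orbifold of dimension at least six super-rigidity can fail on an open set of almost
complex structures. For index zero curves of positive genus which meet the smooth part,
we determine exactly when it holds generically.
\end{abstract}
\maketitle

\section{Introduction}
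Let $(X,\omega)$ be a closed effective symplectic orbifold of dimension $2n\geq 6$, and
let $\Jcal$ be the space of smooth almost complex structures on $X$ compatible with
$\omega$. A statement holds for \emph{generic} $J$ if it holds on a countable
intersection of open dense subsets of $\Jcal$. When $X$ is a manifold, Bryan and
Pandharipande \cite{BP} conjectured that for generic $J$ no branched cover of a simple
curve of index zero has an infinitesimal normal deformation. Wendl \cite{W} proved this
conjecture. In this paper we answer the same question for orbifolds. If $X=M/\Gamma$ is
a quotient by a finite group, only $\Gamma$-invariant structures on $M$ are allowed, and
in general these do not even make the simple curves of $M$ regular.

By a \emph{curve} we mean a non-constant $J$-holomorphic orbifold map $u:C\ra X$,
injective on local groups, whose domain is a closed connected complex orbifold of
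dimension one. Its genus is the genus of the underlying Riemann surface $|C|$. The image
of $du$ extends across the critical points to a line bundle $T_u\subset u^*TX$. The
linearized Cauchy-Riemann operator induces the \emph{normal operator} $D^N_u$ on
$N_u=u^*TX/T_u$.

\begin{defn}
The curve $u$ is called \emph{super-rigid} if $\varphi^*D_u^N$ is injective for every
non-constant holomorphic map $\varphi:\Sig\ra C$ from a closed connected Riemann
surface.
\end{defn}

For immersed curves this is the usual condition. We do not ask $u$ to be immersed, since
the local groups can force critical points at the orbifold points of $C$.

We call $X$ a \emph{Calabi-Yau $3$-orbifold} if $n=3$, $c_1(X)$ vanishes rationally, and
the local groups act through $SU(3)$. Such an orbifold has two kinds of \emph{simple}
curves. The \emph{principal} ones have an injective point which is mapped to the smooth
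part of $X$. The \emph{singular} ones are the normalizations of the two-dimensional
components of the singular set. They are $J$-holomorphic for every $J$. Our main result
covers both kinds.

\begin{thm}\label{thm:main}
Let $X$ be a Calabi-Yau $3$-orbifold. For generic $J\in\Jcal$, every simple
$J$-holomorphic curve in $X$, principal or singular, is super-rigid.
\end{thm}

In a Calabi-Yau manifold of dimension six the simple curves are generically disjoint,
and finiteness follows from super-rigidity. In an orbifold the principal curves meet the
singular ones, and no perturbation separates them. A sequence of simple curves could
thus converge to a multiple cover of a nodal configuration. We rule this out for the two
simplest types of singularity. Say that a Calabi-Yau $3$-orbifold has \emph{type
$A_{\leq2}$} if each non-trivial local group has order $2$ or $3$ and fixes a complex
line.

\begin{thm}\label{thm:finite}
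Let $X$ be a Calabi-Yau $3$-orbifold of type $A_{\leq 2}$. For generic $J\in\Jcal$ the
principal simple curves are embedded and pairwise disjoint, and only finitely many of
them have any given real homology class, genus and number of orbifold points.
\end{thm}

\begin{cor}\label{cor:group}
Let a finite group $\Gamma$ act effectively and symplectically on a closed symplectic
$6$-manifold $M$ with $c_1(M)=0$, so that all stabilizers act on the tangent spaces with
complex determinant one. For a generic $\Gamma$-invariant compatible $J$, every simple
curve in $M$ is super-rigid, and every immersed one is regular in the ordinary,
non-equivariant sense. If $|\Gamma|=2$, there are finitely many simple curves in each
homology class and genus.
\end{cor}

Without the Calabi-Yau condition the answer depends on the local groups. Principal
simple curves are defined as before. Let $p$ be an orbifold point of such a curve, with
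local group $\Z/m$ and uniformizing coordinate $x$. The generator
$x\mapsto e^{2\pi i/m}x$ acts on the fiber of an orbibundle with eigenvalues
$e^{2\pi ia}$, $a\in[0,1)$, and the numbers $a$ are the \emph{weights} of the bundle at
$p$. The \emph{age} of $p$ is the sum of the weights of $u^*TX$. Put $r=n-1$.

\begin{thm}\label{thm:criterion}
Let $X$ be any closed effective symplectic orbifold of dimension $2n\geq6$. For generic
$J\in\Jcal$ the following holds for every principal simple curve $u$ of index zero. If
at each orbifold point the weights $a_1\leq\dots\leq a_r$ of $N_u$ satisfy
\begin{equation}\label{eq:weights}
a_i+a_{r+1-i}<1,\qquad i=1,\dots,r,
\end{equation}
then $u$ is super-rigid. This is the case when all the ages are at most $1$. Conversely,
if $u$ is super-rigid and has positive genus, then \eqref{eq:weights} holds at each
orbifold point.
\end{thm}

Super-rigid curves are the local models for the Gopakumar-Vafa formula \cite{BP,IP}.
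Gromov-Witten theory of symplectic orbifolds was founded by Chen and Ruan \cite{CR}.
Bryan and Pietromonaco have developed Gopakumar-Vafa invariants for Calabi-Yau
three-folds with an involution \cite{BPi1} and for local orbifolds of type $A_N$
\cite{BPi2}. Their guiding example is a rigid curve meeting the singular set
transversally. Theorems~\ref{thm:main} and~\ref{thm:finite} show that in type
$A_{\leq2}$ all principal curves of a generic $J$ are of this kind. The earlier results
for orbifold targets that we know of give regularity of simple curves, as in Chen
\cite{Chen}, and do not treat their covers.

The splitting of the operator on a cover by representations goes back to Taubes
\cite{Taubes}. From Eftekhary \cite{E}, who proved rigidity of the covers of degree at
most four in $6$-manifolds, we take the passage to irreducible representations of a
Galois closure, and the comparison of the resulting index with the number of branch
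points. Wendl \cite{W} handled all representations by showing that Petri's condition
fails only in infinite codimension. Doan and Walpuski \cite{DW} recast his proof using
orbifold domains, with a manifold as the target. Along a singular curve we need Wendl's
statement for perturbations which commute with the generic local group, and we give a
direct proof in section~\ref{sec:transversality}. There are two further ingredients. The
first is an index estimate based on the self-duality of the normal bundle, which
tolerates poles of order less than one in a single direction. The second is a maximum
principle near a node. Together with the Nijenhuis tensor, it shows that only such poles
occur in the limit.

\section{Moduli space of simple orbicurves}\label{sec:moduli}
We use orbifold maps in the sense of \cite{CR,Chen}, so that orbibundles can be pulled
back. The domain $C$ of a curve need not be effective. We write $H$ for its generic
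local group, and call $p\in C$ an \emph{orbifold point} if the local group at $p$ is
larger than $H$. For a holomorphic orbibundle $E$ over $C$, the invariant sections form
a vector bundle $|E|$ over $|C|$.

For a principal curve $H$ is trivial. In a Calabi-Yau $3$-orbifold a non-trivial element
of a local group $G$ fixes at most a complex line $L$, and a singular curve is modelled
on $[L/\mathrm{Stab}(L)]\ra[\C^3/G]$. There are finitely many singular curves, and for
each of them $H$ acts on the normal bundle through $SU(2)$. As for manifolds, every
non-constant $J$-holomorphic map from a closed connected orbicurve factors through a
simple curve (\cite[\S2]{Chen}, \cite[\S2.5]{MS}).

With $\nabla$ the Levi-Civita connection of $\omega(\cdot,J\cdot)$, the linearized
operator is
\begin{equation}\label{eq:D}
D_u\xi=\tfrac12\big(\nabla\xi+J\circ\nabla\xi\circ j+(\nabla_\xi J)\circ du\circ j\big).
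\end{equation}
Its anti-linear part is a non-zero constant multiple of $\mathrm{Nij}_J(\xi,du)$, where
$\mathrm{Nij}_J$ is the Nijenhuis tensor \cite[\S3.1]{MS}. It preserves $T_u$, and makes
$du:TC\ra T_u$ holomorphic. If $u$ is principal of genus $h$, its index is \cite{CR}
\begin{equation}\label{eq:index}
\begin{split}
\Ind(u)&=\Ind(D_u)-2\chi(|TC|)\\
&=2c_1(u)+2(n-3)(1-h)+2\sum_p\big(1-\mathrm{age}(p)\big),
\end{split}
\end{equation}
where the sum is over the orbifold points. All indices in this paper are real. The curve
is \emph{regular} if $D_u$ becomes surjective once the variations of $j$ are included.
The following proposition is standard (compare \cite[Lemma 1.10]{Chen}), and we recall
why the usual proof applies.

\begin{prop}\label{prop:regular}
For generic $J$ every principal simple curve is regular. If $X$ is a Calabi-Yau
$3$-orbifold, all these curves have index zero. If $X$ has type $A_{\leq2}$, they are
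also embedded and pairwise disjoint, and they meet the singular set only at their
orbifold points.
\end{prop}
\begin{proof}
Near an injective point in the smooth part there is no constraint on the variations of
$J$. An element of the cokernel of the universal linearized operator therefore vanishes
on an open set, and so everywhere. The Sard-Smale argument of \cite[\S3.2]{MS} gives the
first claim. In the Calabi-Yau case the ages are $1$ or $2$, so that \eqref{eq:index} is
at most zero. It is thus zero for a regular curve.

Next, the jets at finitely many points of any local solutions of $D_u\xi=0$ are attained
by a tangent vector to the universal moduli space. Indeed, a functional on the jets
which kills all these tangent vectors is the composition of the universal operator with
a distribution $\eta$. The argument above shows that $\eta$ is supported at the given
points, so the functional kills the local solutions. The same holds for a pair of
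distinct curves. Hence the following conditions are cut out transversally. In type
$A_{\leq2}$, two ordinary points with the same image in the smooth part occur in
dimension $4-6$. An ordinary point mapped to the singular set occurs in dimension $2-4$.
Two orbifold points with the same image occur in dimension $-2$. At an orbifold point of
order $m\in\{2,3\}$, the derivative $du$ ranges over the eigenspace of weight $1/m$,
which is non-zero, so it vanishes in dimension at most $-2$. None of these happens for
generic $J$. Other critical points are excluded by the next lemma.
\end{proof}

\begin{lem}\label{lem:zero}
Let $u$ be a regular principal simple curve of index zero. Then $\Ind(D_u^N)=0$, and $u$
is immersed away from the orbifold points. At each orbifold point the weight of $T_u$ is
positive.
\end{lem}
\begin{proof}
Variations of $j$ contribute only terms with values in $T_u$, so $D_u^N$ is surjective.
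By \eqref{eq:index},
$$0\leq\Ind(D_u^N)=\Ind(u)-2\big(\deg|T_u|-\deg|TC|\big).$$
Hence $du:|TC|\ra|T_u|$ is an isomorphism. Suppose that $du$ vanishes to order $k-1$ at
$p$. The cokernel of this map at $p$ has length $k-1$ if $p$ is an ordinary point, and
$\lfloor k/m\rfloor$ if $p$ is an orbifold point of order $m$. Thus $k=1$ in the first
case. In the second case $k<m$, and the weight of $T_u$ is $k/m$.
\end{proof}

We perturb $J$ as follows. If $Y$ is a symmetric endomorphism of $TX$ which
anti-commutes with $J$, then $J_Y=e^YJe^{-Y}$ belongs to $\Jcal$. It agrees with $J$ on
every complex line on which $Y$ vanishes. If $Y=0$ along $u$, then \eqref{eq:D} shows
that passing from $J$ to $J_Y$ adds to $D_u$ the term
\begin{equation}\label{eq:change}
\xi\longmapsto-(\nabla_\xi Y)\circ du.
\end{equation}
Let $\langle\cdot,\cdot\rangle$ be the Hermitian metric, anti-linear in the second
entry. For tangent vectors $a,b$ the endomorphism
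$$Y_{a,b}(v)=\langle a,v\rangle b+\langle b,v\rangle a$$
is symmetric and anti-commutes with $J$.

Let $\Delta$ be a small closed disc around a general point of a simple curve $u$. Let
$\Acal$ be the Fr\'echet space of smooth, $H$-equivariant, real linear bundle maps
$N_u\ra\Omega^{0,1}_C\otimes N_u$ supported in $\Delta$.

\begin{lem}\label{lem:realize}
There is a continuous linear map $A\mapsto Y(A)$ on $\Acal$ such that $Y(A)$ vanishes
along $u$, is supported in a given neighbourhood of $u(\Delta)$, and the normal operator
of $u$ for $J_{Y(A)}$ is $D_u^N+A$.
\end{lem}
\begin{proof}
Identify $N_u$ with $T_u^\perp$, and let $a$ be a unit tangent field over $\Delta$. Each
anti-linear map $T_u\ra N_u$ is the restriction of $Y_{a,b}$ for a unique $b\in N_u$.
This determines a normal derivative of $Y$ for which \eqref{eq:change} equals $A$.
Extend it linearly along the fibers of a tubular neighbourhood, and multiply by a radial
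cut-off function. The construction is $H$-equivariant.
\end{proof}

\section{Super-rigidity; three reductions}\label{sec:reductions}
In this section and the next, $C$ is a closed connected orbicurve with generic local
group $H$, and $D$ is a real linear Cauchy-Riemann operator on a Hermitian orbibundle
$N$ over $C$. When $N$ has rank two we allow \emph{polar data}. These consist of
finitely many points $p\in C$, the \emph{poles}, each with a complex line
$\ell_p\subset N_p$ invariant under the local group. The set of poles is empty except in
the proof of theorem~\ref{thm:finite}. Let $P$ be the set of poles and orbifold points.

Near a pole fix a uniformizing coordinate $x$, and a frame $e_1,e_2$ of $N$ on which the
local group acts by constant diagonal matrices, with $e_1(p)\in\ell_p$. Write
$\xi=\xi_1e_1+\xi_2e_2$.

\begin{defn}\label{defn:admissible}
Let $\varphi:\Sig\ra C$ be a non-constant holomorphic map from a closed connected
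Riemann surface. A section $\xi$ of $\varphi^*N$, defined away from a finite set, is
\emph{admissible} if
$$x\xi_1\ra0\qquad\text{and}\qquad\xi_2\ \text{is bounded}$$
near each point over a pole, and $\xi$ is bounded near all other points. The operator
$D$ is \emph{super-rigid relative to the polar data} if, for all $\varphi$, the only
admissible solution of $(\varphi^*D)\xi=0$ is zero.
\end{defn}

The condition is independent of the frame. Bounded solutions extend smoothly, so without
poles it is ordinary super-rigidity. Suppose now that it fails. Reductions 1 and 2
follow \cite{E,W}, apart from the poles.\\

{\bf Reduction 1.}
Choose a finite set $B\subset|C|-P$ so that $\varphi$ is an orbifold covering over
$C^\circ=C-(P\cup B)$. Pass to the normal core of the corresponding subgroup of the
orbifold fundamental group of $C^\circ$, and fill in the punctures. Admissible solutions
pull back to admissible solutions. We may therefore assume that a finite group $G$ acts
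on $\Sig$ and on $\varphi^*N$, with $C^\circ=[\varphi^{-1}(C^\circ)/G]$. The kernel of
the action on $\Sig$ is $H$.\\

{\bf Reduction 2.}
Near a point of $\Sig$ over a pole choose a coordinate $w$ with $x=w^\mu$. If
$D=\partial_{\bar x}+A_0$ in the frame $e_1,e_2$, then
\begin{equation}\label{eq:pullback}
\varphi^*D=\partial_{\bar w}+\mu\bar w^{\mu-1}A_0.
\end{equation}
Let $N'$ be the $G$-bundle which agrees with $\varphi^*N$ away from these points and has
the frame $w^{1-\mu}e_1,e_2$ near them. In this frame the term of order zero in
\eqref{eq:pullback} is still bounded. Thus, for a fixed $q>2$, $\varphi^*D$ is a
Fredholm operator on the $W^{1,q}$ sections of $N'$. An admissible solution is
$o(|w|^{-1})$ in the new frame, so its singularity is removable by the similarity
principle. The kernel of this Fredholm operator is therefore exactly the space of
admissible solutions.

For an orthogonal real representation $V$ of $G$, the \emph{twisted operator} is
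$$D^V=\varphi^*D\otimes1:\ \Xcal=W^{1,q}(N'\otimes_\R V)^G\longrightarrow
\Ycal=L^q(\Omega^{0,1}_\Sig\otimes N'\otimes_\R V)^G.$$
Its kernel is $(\Ker(\varphi^*D)\otimes V)^G$, which is non-zero for some irreducible
$V$.\\

{\bf Reduction 3.}
Over $C^\circ$ the representation $V$ defines a flat orbibundle. The elements of
$\Xcal$ are locally functions with values in $(N\otimes V)^H$. Call $b\in B$
\emph{active} if the monodromy around $b$ acts non-trivially on $(N\otimes V)^H$, and
let $s$ be the number of active points. Near an inactive point an element of
$\Ker(D^V)$ is a bounded single-valued solution, and extends smoothly. So the kernel
does not change when the inactive points are moved slightly. We may thus assume that
they lie in a fixed countable dense subset of $|C|$.

To move the active points, take diffeomorphisms $\psi_b$ of $C$, for $b$ in a small ball
$\Bcal\subset\C^s$, which are supported in small discs around these points and are
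translations near them. Lift $\psi_b$ to $N$ using local trivializations, and replace
$\varphi$ by $\psi_b\circ\varphi$. After identifying the bundles of $(0,1)$-forms by
projection, we obtain a smooth family of Fredholm operators $D^V_b:\Xcal\ra\Ycal$.
Covers have countably many topological types, and configuration spaces are second
countable. Hence there is a countable collection of such families, the same for all
operators $D$ on $N$, such that $D$ is super-rigid relative to the polar data if all
their members are injective.

\section{Transversality for the twisted operators}\label{sec:transversality}
Fix a closed disc $\Delta\subset|C|-P$, and define $\Acal$ as in
section~\ref{sec:moduli}.

\begin{prop}\label{prop:linear}
Suppose that the general fiber of $N$ has an anti-linear automorphism $\jmath$ which
commutes with $H$. Suppose also that every twisted operator with $s$ active points
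satisfies
\begin{equation}\label{eq:hypothesis}
\Ind(D^V)\leq-2s.
\end{equation}
Then $D+A$ is super-rigid relative to the polar data for all $A$ outside a meagre subset
of $\Acal$.
\end{prop}
\begin{proof}
It is enough to treat one family from reduction 3, with $V$ irreducible. For
$z=(b,A)\in\Bcal\times\Acal$ write $D_z=(D+A)^V_b$. Let $K_z\subset\Xcal$ be its kernel,
and let $K_z'\subset\Ycal^*$ be the annihilator of its image. The division algebra
$\Kbb=\End_G(V)$ commutes with $D_z$. It acts on $K_z$ from the left and on $K'_z$ from
the right.

We may assume that some disc $U\subset\Delta$ avoids $B$ and the supports of the
$\psi_b$. Over $U$ choose a holomorphic coordinate, a flat trivialization of $V$, and a
complex trivialization of $N$ in which $H$ acts by constant matrices. Then
$\xi\in\Xcal$ and $\eta\in\Ycal^*$ restrict to functions on $U$ with values in
$(N\otimes V)^H$ and $(N^*\otimes V^*)^H$, where the duals are real. Contracting the
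factors $V$ and $V^*$ gives the \emph{Petri map}
$$\Pi_z:K_z'\otimes_\Kbb K_z\ra L^1\big(U,\End_\R(N)^H\big),\qquad
\Pi_z(\eta\otimes\xi)(x)=\tr_V\big(\xi(x)\otimes\eta(x)\big).$$
For $d\geq1$ and $e\geq0$ let
$$Z_{d,e}=\big\{z\ \big|\ \dim_\R K_z=d,\ \dim_\R\Ker(\Pi_z)=e\big\}.$$

\emph{Claim.} Near any $z_0\in Z_{d,e}$ there is a map $F$ to $\R^{2s+1}$, which depends
smoothly on the operator $D_z$ and vanishes on $Z_{d,e}$, whose derivative at $z_0$ in
the directions of $\Acal$ is surjective.

The proposition follows from the claim. Choose $\Xi\subset\Acal$ of dimension $2s+1$,
and a closed neighbourhood $\Bcal'\times\Acal'$ of $z_0$ with $\Bcal'$ compact, on which
$dF|_\Xi$ is invertible. The projection to $\Acal$ of the zero set of $F$ in this
neighbourhood is closed. Over each affine space $A+\Xi$ the zero set lies in a manifold
of dimension $2s$, whose image in $A+\Xi$ has measure zero. The projection is therefore
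nowhere dense. Countably many such neighbourhoods cover each $Z_{d,e}$, so the set of
$A$ for which some $D_{(b,A)}$ has a kernel is meagre.

To prove the claim, write $K,K',\Pi$ for the objects at $z_0$. Let $\Xcal_1$ be the
$L^2$-orthogonal complement of $K$. Let $\Ycal_0$ be a $\Kbb$-invariant complement of
$\Image(D_{z_0})$ consisting of smooth sections, and let $\mathrm{pr}$ be the projection
onto $\Image(D_{z_0})$ along $\Ycal_0$. For $z$ near $z_0$, $\xi\in K$ and $\eta\in K'$,
set
$$R_z=\big(\mathrm{pr}\,D_z|_{\Xcal_1}\big)^{-1}\mathrm{pr},\qquad
\xi_z=\xi-R_zD_z\xi,\qquad\eta_z=\eta-\eta D_zR_z.$$
The $\xi_z$ form the kernel of $\mathrm{pr}\,D_z$, and the $\eta_z$ form the annihilator
of $D_z\Xcal_1$. If $\dim K_z=d$, comparing dimensions shows that we obtain
$\Kbb$-linear isomorphisms $K\ra K_z$ and $K'\ra K'_z$. Put $R=R_{z_0}$. The derivatives
at $z_0$ in the direction $a\in\Acal$ are
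\begin{equation}\label{eq:derivative}
\dot\xi=-Ra\xi,\qquad\dot\eta=-\eta aR.
\end{equation}

Suppose first that $e=0$. Define $F(z)\in(K'\otimes_\Kbb K)^*$ by
$F(z)(\eta\otimes\xi)=\eta(D_z\xi_z)$. It vanishes on $Z_{d,0}$. For $a$ supported in
$U$ its derivative is
$$\tau\longmapsto\int_U\tr\big(a\,\Pi(\tau)\big).$$
This derivative is surjective, because $\Pi$ is injective and the trace form on
$\End_\R(N)^H$ is non-degenerate. By \eqref{eq:hypothesis} the target has dimension
$$\frac{\dim K\cdot\dim K'}{\dim\Kbb}\ \geq\ \dim K'=d-\Ind(D^V)\ \geq\ 2s+1,$$
and we keep $2s+1$ components.

Suppose now that $e>0$, and fix $0\neq\tau=\sum_i\eta_i\otimes\xi_i\in\Ker(\Pi)$. Using
$\xi_z$ and $\eta_z$, regard $\Pi_z$ as a map on $K'\otimes_\Kbb K$ for all $z$ near
$z_0$. Choose a complement $T$ of $\Ker(\Pi)$ and a bounded projection $\varpi$ onto
$\Image(\Pi)$, and put
$$\tau_z=\tau-\big(\varpi\Pi_z|_T\big)^{-1}\varpi\Pi_z\tau.$$
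The kernel of $\varpi\Pi_z$ has dimension $e$, and contains both $\tau_z$ and
$\Ker(\Pi_z)$. Hence $\Pi_z\tau_z=0$ on $Z_{d,e}$. By \eqref{eq:derivative}, the
derivative of $z\mapsto\Pi_z\tau_z$ at $z_0$ is, modulo the finite dimensional space
$\Image(\Pi)$, the negative of
$$\Lambda(a)=\sum_i\tr_V\big(Ra\xi_i\otimes\eta_i+\xi_i\otimes\eta_iaR\big).$$
By the next lemma this derivative has infinite rank. Composing with $2s+1$ suitable
functionals gives $F$.
\end{proof}

The use of anti-linear perturbations in the following lemma is due to Wendl
\cite[\S5]{W}. Excluding finite rank by computing a leading symbol is a method of Henry
\cite{Henry}.

\begin{lem}\label{lem:rank}
The operator $\chi\mapsto\Lambda(\chi\jmath)$ on $C_c^\infty(U,\R)$ has infinite rank.
\end{lem}
\begin{proof}
Consider the smooth function on $U\times U$ given by
$$t(x,y)=\sum_i\tr_V\big(\xi_i(x)\otimes\eta_i(y)\big)\in\End_\R(N).$$
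It vanishes on the diagonal, since $\Pi(\tau)=0$. We first show that $t\neq0$. We may
take the $\xi_i$ independent over $\Kbb$, and $\eta_1\neq0$. Each $\xi_i$ is a $G$-map
$V^*\ra\Ker(\varphi^*D)$, where now $D$ and $\varphi$ stand for the operator and the
cover at $z_0$. By Schur's lemma, the sum of these maps is injective on
$\bigoplus_iV^*$. So the components of all the $\xi_i$ in a real basis of $V$ are
linearly independent over $\R$. Since $\Sig$ is connected, unique continuation shows
that they remain independent over $U$. Thus $t=0$ would give $\eta_1|_U=0$, and then
$\eta_1=0$ by unique continuation again.

Write $D=\frac12(\partial_1+i\partial_2)+A_0$ over $U$. The equations for $\xi_i$ and
$\eta_i$ give
\begin{equation}\label{eq:t}
\tfrac12\big(\partial_{x_1}t+i\,\partial_{x_2}t\big)=-A_0(x)t,\qquad
\tfrac12\big(\partial_{y_1}t+(\partial_{y_2}t)\,i\big)=tA_0(y).
\end{equation}
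A solution of the first equation which vanishes to infinite order at a point is zero.
Hence the least order of vanishing of $t$ along the diagonal is a finite number
$k\geq1$. Put $w=x-y$. By the first equation in \eqref{eq:t}, the leading term of $t$ is
holomorphic in $w$, so
$$t(x,y)=w^k\sigma(y)+O(|w|^{k+1}),\qquad\sigma\not\equiv0.$$
The second equation then gives $kw^{k-1}(\sigma+i\sigma i)=0$. Thus $\sigma(y)$ is
complex linear.

Over $U$ the operator $R$ is a two-sided inverse of $D\otimes1$ modulo smoothing
operators. Up to a smooth function, its kernel is therefore $E(x,y)\otimes1$, where
$$E(x,y)=\frac1{\pi w}+o(|w|^{-1})$$
is the kernel of an $H$-equivariant parametrix of $D$. It follows that
$\chi\mapsto\Lambda(\chi\jmath)$ is a pseudo-differential operator whose kernel, up to a
smooth function, is
$$\kappa(x,y)=E(x,y)\,\jmath\,t(y,x)+t(x,y)\,\jmath\,E(y,x).$$
Since $\jmath$ is anti-linear and $\sigma$ is linear,
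\begin{equation}\label{eq:kappa}
\pi\kappa(x,y)=(-1)^k\frac{\bar w^k}{w}\,\jmath\sigma(y)
-\frac{w^k}{\bar w}\,\sigma(y)\jmath+o(|w|^{k-1}).
\end{equation}
A pseudo-differential operator of finite rank has a smooth kernel, because both it and
its transpose preserve smoothness. In that case the leading term of \eqref{eq:kappa}
would be a polynomial of degree $k-1$ in $w,\bar w$. On the circle $|w|=1$ such a
polynomial has only Fourier modes of absolute value at most $k-1$. The two terms in
\eqref{eq:kappa} have modes $-(k+1)$ and $k+1$. Both would vanish, giving
$\sigma\equiv0$, which is a contradiction.
\end{proof}

\section{Index estimates}\label{sec:index}
Choose a holomorphic structure on $N$ for which the frames at the poles are holomorphic.
Let $\Ecal$ be the vector bundle over $|C|$ formed by the $G$-invariant holomorphic
sections of $N'\otimes_\R V$. The operator $D^V$ is a compact perturbation of $\dbar$,
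and taking invariants is exact. Hence
\begin{equation}\label{eq:RR}
\Ind(D^V)=2\chi(\Ecal)=2\deg\Ecal-(2h-2)\,\mathrm{rank}\,\Ecal,
\end{equation}
where $h$ is the genus of $|C|$.

\begin{prop}\label{prop:CY}
Let $u$ be a simple curve in a Calabi-Yau $3$-orbifold, and let $D=D_u^N$. Then
\eqref{eq:hypothesis} holds for any polar data.
\end{prop}
\begin{proof}
The holomorphic line bundle $\det N\otimes T_u$ is smoothly isomorphic to
$u^*\det TX$. It has degree zero, and the local groups act trivially on its fibers. So
it is pulled back from a line bundle $L$ of degree zero over $|C|$. The dual of $du$
maps $T_u^{-1}$ into $K_C$, and $|K_C|=K_{|C|}$. We obtain a non-zero map
$$|\det N|\longrightarrow K_{|C|}\otimes L.$$
The wedge product on $N$ and the inner product on $V$ pair two sections $\xi,\xi'$ of
$\Ecal$ to an invariant section of $\det N$ over $C^\circ$. This section is bounded
except possibly at a pole. There it equals
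$(\xi_1\cdot\xi_2'-\xi_2\cdot\xi_1')\,e_1\wedge e_2$, which is single-valued on the
punctured uniformizing disc and is $o(|x|^{-1})$. So all its singularities are
removable, and we have a holomorphic skew-symmetric map
$$\Phi:\Ecal\longrightarrow\Ecal^*\otimes K_{|C|}\otimes L.$$
The form on $N\otimes V$ is non-degenerate and $H$-invariant. Its restriction to
$(N\otimes V)^H$ is thus non-degenerate, and $\det\Phi\not\equiv0$.

Let $b$ be an active point, with local coordinate $t$. Near $b$ the bundle $\Ecal$ has a
frame consisting of sections $t^\beta v$, where $v$ runs over an eigenbasis of the
monodromy on $(N\otimes V)^H$. Here $\beta\in[0,1)$, and $\beta=0$ exactly when the
eigenvalue is $1$. The sections with $\beta>0$ lie in the kernel of $\Phi(b)$. The
monodromy is a non-trivial symplectic transformation of finite order, so there are at
least two of them. Thus $\det\Phi$ vanishes at $b$ to order at least two. Counting its
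zeros we find
$$(2h-2)\,\mathrm{rank}\,\Ecal-2\deg\Ecal\geq2s,$$
which is the claim, by \eqref{eq:RR}.
\end{proof}

Now suppose that $H$ is trivial, there are no poles, and $N$ has rank $r\geq2$. For
$p\in P\cup B$ let $a_1\leq\dots\leq a_r$ be the weights of $N$ at $p$. They are all
zero if $p\in B$. For $0<\beta<1$ define
$$\gamma_p(\beta)=\#\{l\ |\ a_l\geq\beta\}+\#\{l\ |\ a_l\geq1-\beta\}-r.$$
Write the eigenvalues of the monodromy of $V\otimes\C$ around $p$, with multiplicity, as
$e^{2\pi i\beta}$ with $\beta\in[0,1)$.

\begin{prop}\label{prop:formula}
With this notation,
\begin{equation}\label{eq:formula}
\Ind(D^V)=\dim V\cdot\Ind(D)+\sum_{p\in P\cup B}\ \sum_{\beta\neq0}\gamma_p(\beta).
\end{equation}
Suppose that $\Ind(D)=0$. If \eqref{eq:weights} holds at each orbifold point, then
\eqref{eq:hypothesis} holds. If \eqref{eq:weights} fails at some point and $h\geq1$,
then $D$ is not super-rigid.
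\end{prop}
\begin{proof}
Since $V$ is real, the non-zero exponents at $p$ are symmetric under
$\beta\mapsto1-\beta$. In a coordinate $t$ on $|C|$, the bundle $|N|$ has a frame
$t^{a_l}e_l$. The bundle $\Ecal$ has a frame $t^{\{a_l+\beta\}}e_l\otimes v_\beta$,
where the $v_\beta$ are flat and the braces denote the fractional part. Pulling back to
$\Sig$ and comparing determinants gives
$$\deg\Ecal=\dim V\cdot\deg|N|+\sum_p\sum_{l,\beta}\big(a_l-\{a_l+\beta\}\big).$$
Formula \eqref{eq:formula} follows from \eqref{eq:RR}, the symmetry, and the identity
$$\sum_l\big(2a_l-\{a_l+\beta\}-\{a_l+1-\beta\}\big)=\gamma_p(\beta).$$

Next, $\gamma_p(\beta)>0$ if and only if there is an $i$ with $a_i\geq\beta$ and
$a_{r+1-i}\geq1-\beta$. So \eqref{eq:weights} implies $\gamma_p\leq0$ at each orbifold
point. At an active point there is a non-zero $\beta$, and $\gamma_p(\beta)=-r\leq-2$.
This proves \eqref{eq:hypothesis}.

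If $a_i+a_{r+1-i}\geq1$ at $p$, then $\beta=a_i$ is rational, lies in $(0,1)$, and has
$\gamma_p(\beta)=\gamma_p(1-\beta)>0$. The clock and shift matrices with commutator
$e^{2\pi i\beta}$ generate a finite unitary group. When $h\geq1$, assign them to one
pair of standard generators of $\pi_1(|C|-p)$, and the identity to the others. The
underlying real representation $V$ has exponents $\beta$ and $1-\beta$ at $p$, and
trivial monodromy around all other points. Choose a Galois cover of $C$ by a Riemann
surface which trivializes $V$, allowing extra branch points. By \eqref{eq:formula},
$\Ind(D^V)=\dim V\cdot\gamma_p(\beta)>0$, so $\varphi^*D$ has a kernel.
\end{proof}

\section{Generic almost complex structures}\label{sec:generic}
Consider the pairs $(J,u)$, where $u$ is a regular principal simple curve of index zero,
up to reparametrization. They form a second countable space. By the implicit function
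theorem its projection to $\Jcal$ is a local homeomorphism. So it is covered by
countably many continuous sections $J\mapsto u_J$ over open subsets of $\Jcal$, which we
call \emph{branches}. We regard each singular curve of a Calabi-Yau $3$-orbifold as a
constant branch over $\Jcal$.

By lemma~\ref{lem:zero}, the critical points of $u_J$ lie at the orbifold points. Their
orders are upper semi-continuous in $J$, hence locally constant on an open dense set. We
restrict each branch to this set, which discards only a meagre set of structures $J$.
Then $T_{u_J}$ and the normal operator depend continuously on $J$.

\begin{lem}\label{lem:branch}
Let $u_J$ be a branch over an open set $\Ucal\subset\Jcal$. Give it polar data which
depend continuously on $J$, and are determined by its intersections with finitely many
other branches and their tangent lines there. If \eqref{eq:hypothesis} holds, then
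$D^N_{u_J}$ is super-rigid relative to the polar data for all $J\in\Ucal$ outside a
meagre set.
\end{lem}
\begin{proof}
The covers of a fixed topological type, with distinct branch points in $|C|-P$, form a
$\sigma$-compact space. Fix $J$ and a cover $\varphi$. For nearby pairs we may identify
the curves by continuously varying diffeomorphisms, which match the sets $P\cup B$ and
are holomorphic near them. We may also identify the normal bundles so that the frames at
the poles match. The operators $\varphi^*D$ of reduction 2 then form a continuous family
of Fredholm operators, in which injectivity is an open condition. So the set of bad
$J\in\Ucal$ is a countable union of closed sets.

This set has no interior. Given $J\in\Ucal$, choose the disc $\Delta$ away from $P$ and
from the other branches. The automorphism $\jmath$ of proposition~\ref{prop:linear}
exists: either $H$ is trivial, or it acts on $\C^2$ through $SU(2)$ and commutes with
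the quaternionic structure. That proposition and Baire's theorem give arbitrarily small
$A\in\Acal$ for which $D^N_{u_J}+A$ is relatively super-rigid. The structure $J_{Y(A)}$
of lemma~\ref{lem:realize} is close to $J$, and all the curves involved are still
holomorphic for it. So the branches and the polar data do not move, and $J_{Y(A)}$ is
not bad.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
By proposition~\ref{prop:regular}, for generic $J$ every simple curve belongs to one of
the countably many branches. Apply lemma~\ref{lem:branch} without poles, using
proposition~\ref{prop:CY}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:criterion}]
For generic $J$ the curves in question belong to branches, and $\Ind(D_u^N)=0$ by
lemma~\ref{lem:zero}. The weights of $N_u$ are locally constant along a branch. Both
implications now follow from proposition~\ref{prop:formula} and lemma~\ref{lem:branch}.
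If the age of $p$ is at most $1$, then $a_1+\dots+a_r<1$, since the weight of $T_u$ is
positive. As $r\geq2$, this gives $a_i+a_{r+1-i}\leq a_{r-1}+a_r<1$.
\end{proof}

Assume now that $X$ has type $A_{\leq2}$. Its singular set $S$ is a disjoint union of
embedded surfaces. A \emph{configuration} $Z$ is the union of $S$ with finitely many
principal curves which satisfy the conclusions of proposition~\ref{prop:regular}. Its
\emph{nodes} are the orbifold points of these curves. Near a node there are uniformizing
coordinates $(x,y,z)\in\C^3$, with $J=i$ at the origin, in which a generator of the
local group acts by $(x,\zeta y,\zeta^{-1}z)$, the set $S$ is the $x$-axis, and the
principal curve is the $y$-axis. To find them, first linearize the action. The principal
curve is then the graph of an equivariant function of $y$, which we subtract from
$(x,z)$.

Each component of $Z$ receives polar data. The poles are the nodes on it, and $\ell_p$
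is the image of the tangent line of the other component through $p$.

\begin{prop}\label{prop:configuration}
For generic $J$, every configuration has the following properties.
\begin{enumerate}
\item The normal operator of each component is super-rigid relative to its polar data.
\item At each node, $\mathrm{Nij}_J(\partial_x,\partial_y)$ does not lie in the span of
the two tangent lines.
\end{enumerate}
\end{prop}
\begin{proof}
There are countably many finite collections of branches, and each of them forms a
configuration over an open subset of $\Jcal$. The first property follows from
lemma~\ref{lem:branch} and proposition~\ref{prop:CY}.

The second property is open. It says that the anti-linear part of the normal operator of
$S$ at the node does not preserve $\ell_p$. To see that it is dense, choose vector
fields $a,b$ near the node which are orthogonal to the principal curve along it. We may
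take $a(0)=\partial_x$, and $b(0)\neq0$ orthogonal to both axes. Let $Y$ be the average
of $\chi\,\bar y\,Y_{a,b}$ over the local group, where $\chi$ is a cut-off function with
small support. The derivative at the origin is already invariant, so averaging does not
change it. The endomorphism $Y$ vanishes along $S$ and on the tangent lines of the
principal curve. Hence $Z$ is $J_{\epsilon Y}$-holomorphic for all $\epsilon\in\R$. By
\eqref{eq:change}, the normal operator of $S$ changes at the node by the anti-linear map
$$\xi\longmapsto-\epsilon\,\ov{dy(\xi)}\,\langle a,du\rangle\,b.$$
So the property holds at this node for all but at most one value of $\epsilon$.
\end{proof}

\section{Nodal configurations and finiteness}\label{sec:finite}
Fix $J$ as in propositions~\ref{prop:regular} and~\ref{prop:configuration}, and a
configuration $Z$. In a uniformizing chart centred at $p\in Z$ we choose an equivariant
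map $f$ to $\C^2$ which defines $Z$. If $p$ is not a node, $f$ consists of normal
coordinates. At a node,
$$f=(xy,z),$$
with the coordinate $z$ normalized as in the proof below. Let $\rho$ be the distance
from the origin of the chart.

\begin{lem}\label{lem:maximum}
If $\rho_0>0$ is small enough, every properly embedded $J$-holomorphic surface $W$ in
the chart satisfies
$$\sup_{W\cap\{\rho\leq\rho_0\}}|f|^2\ \leq\ 2\sup_{W\cap\{\rho=\rho_0\}}|f|^2.$$
\end{lem}
\begin{proof}
Since $J$ is compatible with $\omega$, the surface $W$ is minimal. So for a unit tangent
vector $v$ of $W$,
$$\Delta_Wf=Q(v):=\nabla^2f(v,v)+\nabla^2f(Jv,Jv).$$
For the same reason $Q$ vanishes on vectors tangent to $Z$. We claim that for all unit
vectors $v$ near the origin
\begin{equation}\label{eq:Q}
|Q(v)|\leq c\,\varepsilon,\qquad\text{where}\quad\varepsilon=|df(v)|+|f|/\rho.
\end{equation}
Here and below the constants are independent of $W$. If $p$ is not a node the claim is
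clear, because $TZ$ is cut out transversally by $f$ and $df(v)$.

At a node, write $v=\sum v_ke_k$ in the $J$-complex frame formed by the derivatives
along the real parts of $x,y,z$. Then $Q(v)=\sum Q_{kl}v_k\bar v_l$. The coefficient
$Q_{11}$ vanishes on the $x$-axis, and $Q_{22}$ vanishes on the $y$-axis. For the
component $xy$ of $f$, all the coefficients vanish at the origin. Subtracting from $z$ a
suitable combination of $x\bar y$ and $\bar xy$, we arrange that $Q_{12}$ and $Q_{21}$
vanish at the origin for the second component too. This change is equivariant and
preserves the axes. Consequently
$$|Q(v)|=O\big(|y|+|z|+\rho|v_2|+|v_3|\big).$$

If $|z|$ is the largest of $|x|,|y|,|z|$, then $\varepsilon$ is bounded below and there
is nothing to prove. By symmetry we may thus assume that $|x|$ is the largest, so that
$|x|$ is comparable to $\rho$. Then $|y|$, $|z|$ and $|dz(v)|$ are $O(\varepsilon)$.
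From $x\,dy=d(xy)-y\,dx$ we also get $\rho|dy(v)|=O(\varepsilon)$. Since $e_1$ and
$Je_1$ are tangent to the $x$-axis along it,
$$|dy(v)-v_2|+|dz(v)-v_3|=O\big(|y|+|z|+\rho|v_2|+\rho|v_3|\big).$$
For small $\rho$ this gives first $\rho|v_2|+\rho|v_3|=O(\varepsilon)$, and then
$|v_3|=O(\varepsilon)$. This proves \eqref{eq:Q}.

It follows that on $W$, for small $\rho>0$,
$$\Delta_W|f|^2\geq2|\nabla_Wf|^2-2c|f|\big(|\nabla_Wf|+|f|/\rho\big)
\geq-c'|f|^2/\rho.$$
By minimality, $\Delta_W\rho=(2-|\nabla_W\rho|^2)/\rho+O(\rho)\geq1/(2\rho)$. Put
$\psi=1-4c'\rho$ and take $\rho_0\leq1/(8c')$, so that $\frac12\leq\psi\leq1$. Suppose
that $|f|^2/\psi$ has a positive maximum $\lambda$ at a point with $\rho<\rho_0$. At
that point $f\neq0$, so $\rho>0$, and
$$0\geq\Delta_W\big(|f|^2-\lambda\psi\big)\geq\frac{-c'\lambda+2c'\lambda}{\rho}>0.$$
This contradiction shows that the maximum is attained where $\rho=\rho_0$.
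\end{proof}

In the limit, a bound on $f$ allows a pole of order one along $\ell_p$. The Nijenhuis
tensor removes this borderline case.

\begin{lem}\label{lem:log}
In the notation of section~\ref{sec:reductions}, suppose that the anti-linear part of
$A_0$ at a pole $p$ does not preserve $\ell_p$. Let $\xi$ solve $(\varphi^*D)\xi=0$ on a
punctured disc over $p$. If $x\xi_1$ and $\xi_2$ are bounded, then $x\xi_1\ra0$.
\end{lem}
\begin{proof}
By \eqref{eq:pullback}, $\partial_{\bar w}(x\xi_1)$ is bounded. Hence
$x\xi_1=c_0+O(|w|^{1/2})$ for some $c_0\in\C$. The $(2,1)$ entry of $A_0(p)$ has the
form $\xi_1\mapsto\alpha\xi_1+\alpha'\bar\xi_1$ with $\alpha'\neq0$. Using
\eqref{eq:pullback} again,
$$\bar w\,\partial_{\bar w}\xi_2=-\mu\alpha c_0(\bar w/w)^\mu-\mu\alpha'\bar c_0
+O(|w|^{1/2}).$$
Let $I(t)$ be the mean of $\xi_2$ over the circle $|w|=t$. Averaging the last equation
gives $tI'(t)=-2\mu\alpha'\bar c_0+O(t^{1/2})$. Since $I$ is bounded as $t\ra0$, we have
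$c_0=0$.
\end{proof}

We use the orbifold version of Gromov's compactness theorem
(\cite[Proposition 2.3.8]{CR}, \cite[Theorem 1.13]{Chen}): a sequence of curves with
fixed homology class, genus and number of orbifold points has a subsequence converging
to an orbifold stable map. The convergence is uniform, and is smooth away from the
nodes. The rescaling below is modelled on the one for an embedded limit in
\cite[\S2]{E}.

\begin{proof}[Proof of theorem~\ref{thm:finite}]
Suppose that $u_\nu$ is an infinite sequence of distinct principal simple curves with
the same class, genus and number of orbifold points. We may assume that it converges.
Let $\Sig$ be the disjoint union of the normalizations of the non-constant components of
the limit. Each of them covers a simple curve. Together with $S$, these simple curves
form a configuration $Z$. We write $\varphi$ for the covering maps, and $N,D$ for the
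normal bundles and operators of the components of $Z$. Discard those $u_\nu$ which are
components of $Z$.

Let $F\subset Z$ be a finite set containing the nodes of $Z$, the critical values of
$\varphi$, and the images of the special points and constant components of the limit.
Choose $\rho_0$ so that the balls of radius $2\rho_0$ around the points of $F$ are
disjoint, and lemma~\ref{lem:maximum} holds at each of them. Let
$\Sig^\circ=\Sig-\varphi^{-1}(F)$. Over any compact subset of $\Sig^\circ$, and for
large $\nu$, the curve $u_\nu$ is the graph under the exponential map of a section
$\xi_\nu$ of $\varphi^*N$. These sections tend to zero in $C^\infty_{loc}$. Outside any
given neighbourhood of $F$, the graphs eventually account for all of $u_\nu$.

The condition that a graph be $J$-holomorphic is a first order equation. The zero
section solves it, and its linearization there is $\varphi^*D$. Hence $\xi_\nu$ solves a
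linear elliptic system whose coefficients converge in $C^\infty_{loc}$ to those of
$\varphi^*D$.

Let $\delta_\nu$ be the maximum of $|\xi_\nu|$ over the compact set of points mapped to
distance at least $\rho_0/2$ from $F$. It is positive, since $u_\nu$ has no open subset
in common with $Z$. On the spheres $\rho=\rho_0$ we have
$|f\circ u_\nu|\leq c\,\delta_\nu$. By lemma~\ref{lem:maximum},
\begin{equation}\label{eq:inside}
|f\circ u_\nu|\leq2c\,\delta_\nu\qquad\text{in the balls }\rho\leq\rho_0,
\end{equation}
with $c$ independent of $\nu$. Away from $F$, the map $f$ is a submersion along $Z$. So
$\xi_\nu/\delta_\nu$ is bounded on compact subsets of $\Sig^\circ$. By elliptic
estimates, a subsequence converges in $C^\infty_{loc}$ to a solution $\xi$ of
$(\varphi^*D)\xi=0$. This solution is non-zero by the choice of $\delta_\nu$.

Dividing \eqref{eq:inside} by $\delta_\nu$ and passing to the limit, we see that
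$df(\xi)$ is bounded near the punctures of $\Sig^\circ$. Over a point of $F$ which is
not a node, this says that $\xi$ is bounded. Over a node, along the $x$-axis say,
$df(\xi)=(x\,dy(\xi),dz(\xi))$. Hence $x\xi_1$ and $\xi_2$ are bounded. The same holds
along the $y$-axis with $x$ and $y$ exchanged. By the second part of
proposition~\ref{prop:configuration}, lemma~\ref{lem:log} applies on both axes. Choose a
component of $\Sig$ on which $\xi\neq0$, and if it has orbifold points, cover it by a
Riemann surface. We obtain a non-zero admissible solution. This contradicts the first
part of proposition~\ref{prop:configuration}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:group}]
Apply theorem~\ref{thm:main} to $X=M/\Gamma$. If $v$ is a simple curve in $M$, its
projection to $X$ factors as $u\circ\varphi$ with $u$ simple, and
$D_v^N=\varphi^*D_u^N$. Every cover of $v$ is a cover of $u$, so $v$ is super-rigid. If
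$v$ is immersed, then $D_v^N$ has index zero. Being injective it is surjective, and so
$v$ is regular.

If $|\Gamma|=2$, then $X$ has type $A_{\leq2}$. Fix the class and the genus $g$ of $v$.
A principal $u$ as above has genus at most $g$, at most $2g+2$ orbifold points, and one
of two possible real homology classes. Each $u$ arises from at most two curves $v$, and
there are finitely many singular curves. So the last claim follows from
theorem~\ref{thm:finite}.
\end{proof}

\section{An example and final remarks}\label{sec:remarks}
The failure allowed by theorem~\ref{thm:criterion} does occur. Let $\pi:\Sig\ra E$ be a
double cover of an elliptic curve, ramified at two points $p_1,p_2$. Let $L_0$ be a
non-trivial line bundle of degree zero on $E$, and put
$$L=\Ocal_\Sig(p_1+p_2)\otimes\pi^*L_0,\qquad
X=\mathbb{P}(L\oplus L\oplus\Ocal_\Sig)\big/(\Z/2),$$
with the natural lift of the involution and an invariant K\"ahler form. The zero section
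of $L\oplus L$ gives a principal simple curve of genus one with $|N_u|=L_0\oplus L_0$.
This bundle has no cohomology. So the curve is regular of index zero, and persists for
all nearby $J$. Its normal weights at both orbifold points are $(\frac12,\frac12)$. By
proposition~\ref{prop:formula}, it is super-rigid for none of these $J$.

Two questions are left open. The first is whether \eqref{eq:weights} is necessary in
genus zero. There the local monodromies cannot be prescribed independently, and the
construction in proposition~\ref{prop:formula} is not available. The second is whether
theorem~\ref{thm:finite} holds for all Calabi-Yau $3$-orbifolds. For other local groups
a union of simple curves can have singularities worse than nodes. The rescaled limit may
then have poles in both normal directions, and proposition~\ref{prop:CY} does not cover
these.

\end{document}
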